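\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Cx}{\mathrm{Cx}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uhom}{\underline{\mathrm{Hom}}}
\newcommand{\uisom}{\underline{\mathrm{Isom}}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\rhom}{RHom}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\coker}{coker}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\title{An atlas for the stack of complexes on a proper morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lieblich's theorem that the universally gluable relatively perfect complexes on a proper flat morphism of finite presentation form an algebraic stack locally of finite presentation. We construct a smooth atlas directly, without Artin's criterion, Artin approximation, obstruction theory, or the Grothendieck existence theorem. A truncated resolution of the diagonal rebuilds every complex in a given range of degrees from finitely many matrices, and a fiber product turns the resulting parameter scheme into an atlas.
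\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moduli spaces of objects in a derived category have become a common tool. They are used, for instance, to construct flops \cite{bridgeland}, to study stability conditions in families \cite{blmnps}, and to describe derived categories of quadric bundles \cite{cheng-olander}. The basic existence theorem in the subject is due to Lieblich \cite[Theorem 4.2.1]{lieblich}. Our aim is to give a short and direct proof of it, in the following form (Theorem \ref{T:main} below).

\begin{theorem}
Suppose that a morphism of algebraic spaces $f:X\to S$ is proper, flat, and of finite presentation. For an $S$-scheme $T$, let $\ms D(T)$ be the groupoid of relatively perfect complexes $E$ on $X_T$ with $\ext^i(E_t,E_t)=0$ for every $i<0$ and every geometric point $t$ of $T$. Then $\ms D$ is an algebraic stack locally of finite presentation over $S$, and its diagonal is quasi-affine and of finite presentation.
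\end{theorem}

In particular the diagonal is quasi-compact and separated, as in \cite{lieblich}. Lieblich also assumes that $X$ is a scheme fppf-locally on $S$. This hypothesis was removed in \cite[Tag 0DLB]{stacks}, and we do not need it either.

Before Lieblich, Inaba \cite{inaba} had constructed an algebraic space of simple complexes on a projective morphism. The proofs of the general theorem in \cite{lieblich} and \cite{stacks} verify Artin's axioms \cite{artin}. They require limit arguments, a deformation theory and a Grothendieck existence theorem for complexes, and openness of versality. The atlas is then supplied by Artin's criterion, which rests on the approximation theorem. Derived representability criteria \cite{pridham} give another route of the same kind. Direct constructions were found by To\"en and Vaqui\'e \cite{toen-vaquie} when $f$ is smooth and by Lowrey \cite{lowrey} when $f$ is projective; both also treat derived structures and complexes with negative self-extensions. We know of no earlier direct construction for general $f$.

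Our proof uses only the general facts about derived categories and flatness recalled in section \ref{S:definitions}, and no result of \cite{lieblich}. We use the language of $\infty$-categories, because our cones and fiber products must remember homotopies. All rings and schemes are classical, however, and we need no theory of higher algebraic stacks.

\subsection{The structure of the proof}

The diagonal of $\ms D$ is treated in section \ref{S:moduli}. We then construct an atlas for the open substack $\ms D_n$ of complexes lying in degrees $[-n,n]$, in three steps.

1) One can enlarge a moduli problem by adding a choice of matrices representing a given perfect complex on the base, or a choice of cocycle representing a given morphism. Both operations are smooth in a naive sense, and we call such enlargements \emph{covers}.

2) Up to an error in very negative degrees, the structure sheaf of the diagonal of $X$ is a finite iterated cone of external products $G\boxtimes H$ of perfect complexes. Hence the tautological complex $E$ over $\ms D_n$ is a truncation of a finite iterated cone of complexes $f^*f_*(G\otimes E)\otimes H$. Choosing matrices for each $f_*(G\otimes E)$ and a cocycle for each cone defines a cover $\ms Z\to\ms D_n$. The matrices and cocycles by themselves form a scheme $Y$, and they determine $E$. So the cover factors as $\ms Z\to Y\to\ms D_n$.

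3) The fiber product $\ms Z\times_{\ms D_n}Y$ is a cover of a scheme, so it has an atlas. The factorization embeds $\ms Z$ in this fiber product. Restricting the atlas to $\ms Z$ gives an atlas for $\ms Z$, and hence for $\ms D_n$.

Steps 1) and 2) occupy section \ref{S:parameters}, and step 3) is section \ref{S:algebraicity}.

\subsection{Acknowledgements}

The closest earlier argument is that of To\"en and Vaqui\'e \cite{toen-vaquie}. From it we take the ideas of using a compact generator to map to the stack of perfect complexes on the base, of attaching one cell at a time, and of passing to a retract. They require a dg-category of finite type, which in the geometric case comes from smoothness of $f$. We use a truncated resolution of the diagonal instead. That device is familiar from work on Fourier--Mukai kernels \cite{orlov,kawamata,bnp} and on strong generation \cite{neeman}. The trick for avoiding direct summands in \ref{L:diagonal} is Thomason's \cite{thomason}. Lemma \ref{L:gap} goes back to Grothendieck (compare \cite[Lemma 2.1.4]{lieblich}), section \ref{S:separation} follows the treatment in \cite{stacks}, and the lifting of complexes in \ref{L:matrices} is standard. We include proofs of all of these.

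\section{The moduli problem}\label{S:moduli}

Throughout, $f:X\to S$ is a proper flat morphism of finite presentation between algebraic spaces. We also write $f$ for its base changes.

\subsection{Definitions}\label{S:definitions}

For an algebraic space $B$, let $\D(B)$ be the stable $\infty$-category of complexes of $\ms O_B$-modules with quasi-coherent cohomology. Its mapping spaces satisfy $\pi_i\map(E,F)=\ext^{-i}(E,F)$. Pullbacks, direct images, and tensor products of complexes are derived. Subscripts denote base change, and fibers and fiber products are taken in the homotopy sense.

\begin{defn}
Let $T$ be an $S$-scheme. An object of $\D(X_T)$ is \emph{relatively perfect}, or a \emph{family over $T$}, if \'etale-locally on $X_T$ it is represented by a bounded complex of finitely presented $T$-flat modules.
\end{defn}

Since $f$ is flat, such a complex computes every base change in $T$. An object is a family if and only if it is pseudo-coherent and locally of finite Tor-dimension over $T$ \cite[Tags 0DHR, 0DKM]{stacks}. So families include the perfect complexes and are closed under shifts, cones, and tensoring with perfect complexes, and being a family is fpqc-local on $T$. When $X=S$, a family is just a perfect complex on $T$.

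We will use the following standard facts. In the first three, $B$ is a quasi-compact and quasi-separated algebraic space.

\begin{enumerate}
\item[(F1)] There is a perfect complex $G$ on $B$ which is a \emph{generator}, meaning that $\rhom(G,N)=0$ implies $N=0$ for $N\in\D(B)$. For any such $G$, each perfect complex is a direct summand of an object of the triangulated subcategory generated by $G$ (\cite[Theorems 2.1.2, 3.1.1]{bvdb}, \cite[Tags 09IY, 09M8]{stacks}).

\item[(F2)] For a pseudo-coherent $E\in\D(B)$ and an integer $m$, there is a map $P\to E$ with $P$ perfect and with fiber in $\D^{<m}$ (\cite[Theorem 4.1]{lipman-neeman}, \cite[Tag 08HP]{stacks}).

\item[(F3)] There is an integer $d$ such that $\mathrm R\Gamma(B,-)$ takes $\D^{\le0}$ into $\D^{\le d}$. Direct images along morphisms between such spaces satisfy the projection formula and Tor-independent base change (\cite[Tag 073G]{stacks}, \cite[Theorem 2.6, Corollaries 4.12, 4.13]{hall-rydh}).

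\item[(F4)] If $E$ is a family over $T$, then $f_*E$ is perfect. This is the finiteness theorem of Grothendieck and Kiehl (\cite{kiehl}; see \cite[Tag 0DKM]{stacks} for algebraic spaces).

\item[(F5)] Let $B\to T$ be a morphism of schemes locally of finite presentation, and let $u:M\to N$ be a map of finitely presented $\ms O_B$-modules with $N$ flat over $T$. The points of $B$ at which the restriction of $u$ to the fiber is injective form an open set. On this set $u$ is injective with $T$-flat cokernel \cite[11.3.7]{ega}.

\item[(F6)] The functor $T\mapsto\D(X_T)$ satisfies fpqc descent \cite[Corollary D.6.3.3]{sag}.
\end{enumerate}

A family can be truncated at a gap in the cohomology of its fibers.

\begin{lem}\label{L:gap}
Let $P$ be a family over $T$ and let $i$ be an integer. The set of $t\in T$ with $\ms H^i(P_t)=0$ is open. If it is all of $T$, then $\ms H^i(P)=0$, and $\tau_{>i}P$ is a family whose formation commutes with base change.
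\end{lem}

\begin{proof}
Locally on $X_T$, represent $P$ by a bounded complex of finitely presented $T$-flat modules and consider
\[
u:P^i/dP^{i-1}\to P^{i+1}.
\]
Its kernel is $\ms H^i(P)$, and the kernel of its restriction to the fiber over $t$ is $\ms H^i(P_t)$. By (F5), the union of the supports of the $\ms H^i(P_t)$ is closed in $X_T$. Its image in $T$ is closed because $f$ is proper. Over the complement, $u$ is injective with flat cokernel, and $\tau_{>i}P$ is the complex $\coker u\to P^{i+2}\to\cdots$. This description commutes with base change.
\end{proof}

\begin{defn}
A family $E$ over $T$ is \emph{universally gluable} if $\ext^i(E_{T'},E_{T'})=0$ for all $i<0$ and all affine $T'\to T$. Let $\ms D(T)$ be the space of universally gluable families over $T$ and their isomorphisms.
\end{defn}

For such an $E$ the space $\map(E,E)$ is a limit of discrete spaces, hence discrete. So $\ms D(T)$ is an ordinary groupoid, whose arrows are the isomorphisms in the usual derived category. By (F6), $\ms D$ is a stack in the fpqc topology. It is the stack denoted $\ms D^b_{\mathrm{pug}}(X/S)$ in \cite{lieblich}.

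\subsection{Openness and separation properties}\label{S:separation}

By a \emph{sheaf} we mean a Zariski sheaf of spaces on affine $S$-schemes. Schemes and stacks are examples. Given families $E,F$ over $T$ and a perfect complex $C$ on $T$, define sheaves over $T$ by
\[
\uhom(E,F)(T')=\map(E_{T'},F_{T'}),\qquad \A(C)(T')=\map(\ms O_{T'},C_{T'}).
\]

\begin{lem}\label{L:hom}
Let $E$ and $F$ be families over an affine scheme $T$.
\begin{enumerate}
\item There is a bounded complex of vector bundles $C$ on $T$ with $\uhom(E,F)\simeq\A(C)$.
\item The set $T(E,F)$ of $t\in T$ such that $\ext^i(E_t,F_t)=0$ for all $i<0$ is open and quasi-compact. Over it, $\uhom(E,F)$ is represented by an affine morphism of finite presentation.
\end{enumerate}
\end{lem}

\begin{proof}
Since $X_T$ is quasi-compact, there is an $m$ such that every base change of $F$ lies in $\D^{\ge m}$. By (F2), choose a perfect $P\to E$ with fiber $N\in\D^{<m}$. Then $\map(N_{T'},F_{T'})$ is contractible for all $T'$, so $\uhom(E,F)\simeq\uhom(P,F)$. By (F3) the latter is $\A(C)$ for $C=f_*(P^\vee\otimes F)$, and $C$ is perfect by (F4). This proves (1).

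It follows that $T(E,F)$ is the locus where the fibers of $C$ have no negative cohomology. It is open by \ref{L:gap} with $X=S$, and quasi-compact because $C$ is defined over a Noetherian ring. Over this locus, \ref{L:gap} and its proof let us replace $C$ by a complex of vector bundles in degrees $\ge0$. Then $\A(C)$ is the kernel of the map between the total spaces of $C^0$ and $C^1$.
\end{proof}

By (1), the vanishing of negative Ext groups on a fiber is insensitive to field extension. Taking $F=E$ in (2), we conclude that universal gluability is an open condition which can be tested on geometric fibers. In particular, $\ms D$ is the stack described in the introduction.

\begin{prop}\label{P:isom}
The diagonal $\ms D\to\ms D\times_S\ms D$ is representable by schemes, quasi-affine, and of finite presentation.
\end{prop}

\begin{proof}
Let $E,F\in\ms D(T)$ with $T$ affine. Any $T'\to T$ over which $E$ and $F$ become isomorphic factors through the quasi-compact open set $T^\circ=T(E,F)\cap T(F,E)$. Over $T^\circ$, the sheaf $\uisom(E,F)$ is the fiber over $(\id,\id)$ of the composition map
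\[
\uhom(E,F)\times\uhom(F,E)\to\uhom(E,E)\times\uhom(F,F).
\]
By \ref{L:hom}, it is affine and of finite presentation over $T^\circ$.
\end{proof}

\section{Parameter schemes for complexes}\label{S:parameters}

In this section $S$ is affine, and unlabeled products are taken over $S$.

\subsection{Statement of the result}

We need a notion of smooth surjection that makes sense before any representability is known.

\begin{defn}
A morphism of sheaves $\ms Z'\to\ms Z$ is a \emph{submersion} if the maps
\[
\ms Z'(k)\to\ms Z(k)\qquad\text{and}\qquad \ms Z'(A)\to\ms Z'(\bar A)\times_{\ms Z(\bar A)}\ms Z(A)
\]
are surjective on $\pi_0$ for every field $k$ and every square-zero extension $A\to\bar A$ over $S$. A \emph{chart} for a sheaf $\ms Z$ over a scheme $T$ is a submersion $W\to\ms Z$ with $W$ a scheme locally of finite presentation over $T$. A \emph{cover} is a submersion $\ms Z'\to\ms Z$ such that $\ms Z'\times_{\ms Z}T$ has a chart over $T$ for every morphism $T\to\ms Z$ from a scheme.
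\end{defn}

Submersions are defined by lifting properties, so they are stable under base change and composition. In particular, charts restrict to open subsheaves. If $\{T_i\}$ is an open covering of $T$, then $\coprod T_i\to T$ is a cover, and the disjoint union of charts over the $T_i$ is a chart over $T$. So in the definition of a cover it suffices to test affine $T$.

Covers are clearly stable under base change. They are also stable under composition. Indeed, given covers $\ms Z''\to\ms Z'\to\ms Z$ and a chart $W$ for $\ms Z'\times_{\ms Z}T$, any chart for $\ms Z''\times_{\ms Z'}W$ over $W$ is a chart for $\ms Z''\times_{\ms Z}T$ over $T$.

For a sheaf $\ms Z$ and an algebraic space $B$ over $S$, put
\[
\D(B_{\ms Z})=\varprojlim_{T\to\ms Z}\D(B_T),
\]
where $T$ runs over affine schemes. By (F6) this is the usual category when $\ms Z$ is a scheme. A \emph{family over $\ms Z$} is an object $E\in\D(X_{\ms Z})$ such that each $E_T$ is a family.

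\begin{defn}
A family $E$ over $\ms Z$ is \emph{finitely defined} if there are a cover $\ms Z'\to\ms Z$, a morphism $g:\ms Z'\to Y$ to a scheme locally of finite presentation over $S$, and a family $F$ over $Y$, such that $E_{\ms Z'}\simeq g^*F$.
\end{defn}

Since covers compose, this property may be checked after passing to a cover.

\begin{thm}\label{T:finitely defined}
Let $E$ be a family over a sheaf $\ms Z$. Suppose there is an $n$ such that $E_T\in\D^{[-n,n]}$ for all affine $T\to\ms Z$. Then $E$ is finitely defined.
\end{thm}

\subsection{Morphisms and cones}

\begin{lem}\label{L:cocycles}
For families $F,F'$ over a scheme $Y$, there is a cover $W\to\uhom(F,F')$ with $W$ a scheme locally of finite presentation over $Y$.
\end{lem}

\begin{proof}
Taking disjoint unions, we may assume that $Y$ is affine. By \ref{L:hom}, we must then find such a cover of $\A(C)$ for a bounded complex of vector bundles $C$. Let $W=\ker(C^0\to C^1)$ be the scheme of $0$-cocycles, which is affine and of finite presentation over $Y$.

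For a ring $A$ over $Y$, the space $\A(C)(A)$ is obtained from $\tau_{\le0}(C_A)$ by the Dold--Kan correspondence. Its points are the $0$-cocycles, and the paths from $z$ to $w$ are the elements $h\in C^{-1}_A$ with $dh=w-z$. So $W(A)\to\A(C)(A)$ is always surjective on $\pi_0$. A lifting problem along $A\to\bar A$ consists of a cocycle $z$ over $A$, a cocycle $\bar w$ over $\bar A$, and an element $\bar h\in C^{-1}_{\bar A}$ with $d\bar h=\bar w-\bar z$. If $h$ is any lift of $\bar h$, then the cocycle $z+dh$ and the path $h$ solve it. Thus $W\to\A(C)$ is a submersion. In particular, every sheaf of the form $\A(C)$ over an affine scheme has a chart.

Now note that $W=\A(C^{\ge0})$, where $C^{\ge0}\subset C$ is the subcomplex of terms of nonnegative degree. A morphism $T\to\A(C)$ with $T$ affine lifts to $W$. Translation by a lift identifies $W\times_{\A(C)}T$ with $\A(C')$, where $C'$ is the fiber of $C_T^{\ge0}\to C_T$. We have just seen that this has a chart over $T$.
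\end{proof}

\begin{prop}\label{P:cones}
Finitely defined families over $\ms Z$ are closed under shifts and cones.
\end{prop}

\begin{proof}
Shifts are clear. Let $u:E\to E'$ be a morphism of finitely defined families. Passing to the fiber product of the two covers and the product of the two schemes, we may assume that $E=g^*F$ and $E'=g^*F'$ for a single $g:\ms Z\to Y$. Then $u$ is a lift of $g$ to a morphism $\ms Z\to\uhom(F,F')$. The cover $W\to\uhom(F,F')$ of \ref{L:cocycles} corresponds to a morphism $v:F_W\to F'_W$. On the cover $\ms Z\times_{\uhom(F,F')}W$ of $\ms Z$, the pullbacks of $u$ and $v$ are homotopic. There the cone of $u$ is the pullback of the cone of $v$, which is a family over $W$.
\end{proof}

\subsection{Complexes on the base}

Let $\ms P(T)$ be the space of perfect complexes on $T$ and their isomorphisms. For each finitely supported sequence of ranks $(r_i)_{i\in\mathbf Z}$, the matrices $d^i$ of size $r_{i+1}\times r_i$ satisfying $d^{i+1}d^i=0$ form an affine scheme of finite presentation over $S$. Let $\Cx$ be the disjoint union of these schemes. Its tautological complex $V^{\mathrm{un}}$ defines a morphism $\Cx\to\ms P$.

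\begin{lem}\label{L:matrices}
The morphism $\Cx\to\ms P$ is a cover.
\end{lem}

\begin{proof}
For $M\in\ms P(T)$, the sheaf $\Cx\times_{\ms P}T$ is the open subsheaf of $\uhom(V^{\mathrm{un}},M)$ over $\Cx\times T$ on which the cone of the universal map is acyclic. It has a chart by \ref{L:cocycles} with $X=S$. Surjectivity on field-valued points is clear.

It remains to lift along a square-zero extension $A\to\bar A$. We are given a bounded complex $\bar V$ of finite free $\bar A$-modules with bases, a bounded complex $M$ of finite projective $A$-modules, and a quasi-isomorphism $\varphi:\bar V\to\bar M=M\otimes\bar A$. We must lift $\bar V$ to a complex $V$ with bases, and lift the homotopy class of $\varphi$ to a quasi-isomorphism $V\to M$. Consider the mapping cone sequence
\[
0\to\bar M\to\bar N\to\bar V[1]\to0,
\]
with signs chosen so that its connecting map $\bar V\to\bar M$ is $\varphi$. Being acyclic, $\bar N$ is a finite direct sum of two-term complexes $\id:\bar Q\to\bar Q$ with $\bar Q$ finite projective. Lifting each $\bar Q$ to a finite projective $A$-module $Q$ gives an acyclic lift $N$ of $\bar N$.

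A chain map from $M$ to $\id:Q\to Q$, placed in degrees $i$ and $i+1$, is the same as a linear map $M^{i+1}\to Q$. Hence $\bar M\to\bar N$ lifts to a chain map $M\to N$. This map is split injective in each degree, because its reduction is. Write $V[1]$ for its cokernel. Then $V$ is a complex of finite projective modules lifting $\bar V$, and any lifts of the given bases are bases. The connecting map $V\to M$ lifts $\varphi$ up to homotopy, and it is a quasi-isomorphism because $N$ is acyclic.
\end{proof}

\subsection{The general case}

Let $p,q:X\times X\to X$ be the projections and let $\Delta$ be the diagonal. Let $\ms T$ be the smallest strictly full triangulated subcategory of $\D(X\times X)$ containing $G\boxtimes H=p^*G\otimes q^*H$ for all perfect complexes $G,H$ on $X$.

\begin{lem}\label{L:diagonal}
For every $m$, there is a map $K\to\Delta_*\ms O_X$ with $K\in\ms T$ and with fiber in $\D^{<m}$.
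\end{lem}

\begin{proof}
If $G$ is a perfect generator on $X$, then $G\boxtimes G$ is one on $X\times X$ (compare \cite[Lemma 3.4.1]{bvdb}). Indeed, $\rhom(G\boxtimes G,N)=0$ implies $q_*(p^*G^\vee\otimes N)=0$. Taking sections over an affine scheme $U$ \'etale over $X$ gives $\rhom(G,p_*(N|_{X\times U}))=0$. Since $p:X\times U\to X$ is affine, we get $N|_{X\times U}=0$, and so $N=0$. By (F1), every perfect complex on $X\times X$ is therefore a summand of an object of $\ms T$.

The module $\Delta_*\ms O_X$ is finitely presented and $S$-flat. It is thus relatively perfect for $X\times X\to S$, and in particular pseudo-coherent. By (F2), choose a perfect $P\to\Delta_*\ms O_X$ with fiber in $\D^{<m}$, and choose $Q$ with $P\oplus Q\in\ms T$. The cone of $0\oplus\id_Q$ is $P\oplus P[1]$, so this lies in $\ms T$. By induction $P\oplus P[2j+1]\in\ms T$ for all $j\ge0$, since $P\oplus P[2j+3]$ is the cone of the map
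\[
(P\oplus P[1])[2j+1]\to P\oplus P[2j+1]
\]
which is the identity on $P[2j+1]$ and zero on $P[2j+2]$. Take $K=P\oplus P[2j+1]$, with $j$ so large that $P[2j+1]\in\D^{<m}$, and extend $P\to\Delta_*\ms O_X$ by zero.
\end{proof}

\begin{proof}[Proof of \ref{T:finitely defined}]
Because $X$ is flat over $S$, (F3) shows that the direct images along $f$, $q$, and $\Delta$ over an affine scheme $T$ commute with every base change $T'\to T$. They therefore assemble into right adjoints of the pullback functors over $\ms Z$, computed on each $T\to\ms Z$ separately \cite[Corollary 4.7.4.18]{ha}. The projection formula and flat base change hold over $\ms Z$, since they can be checked on each $T$. We obtain an exact functor
\[
\Phi:\D(X\times X)\to\D(X_{\ms Z}),\qquad \Phi(K)=q_*(K_{\ms Z}\otimes p^*E),
\]
satisfying
\[
\Phi(\Delta_*\ms O_X)\simeq E,\qquad \Phi(G\boxtimes H)\simeq f^*f_*(G\otimes E)\otimes H.
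\]

Let $G$ and $H$ be perfect. By (F4), $f_*(G\otimes E)$ defines a morphism $\ms Z\to\ms P$. By \ref{L:matrices}, $\ms Z\times_{\ms P}\Cx$ is a cover of $\ms Z$. On this cover, $\Phi(G\boxtimes H)$ is the pullback of the family $f^*V^{\mathrm{un}}\otimes H$ over $\Cx$. So $\Phi(G\boxtimes H)$ is a finitely defined family. By \ref{P:cones}, the same is true of $\Phi(K)$ for every $K\in\ms T$.

Let $d$ be the bound of (F3) for $X$. For any affine $S$-scheme $U$ the space $X\times U$ is affine over $X$, so $q_*$ takes $\D^{\le0}$ into $\D^{\le d}$ over every $T$. Choose $K\to\Delta_*\ms O_X$ as in \ref{L:diagonal}, with $m=-2n-d-1$. For every affine $T\to\ms Z$, the fiber of $\Phi(K)_T\to E_T$ then lies in $\D^{<-n-1}$. Hence
\begin{equation}\tag{$*$}
\ms H^{-n-1}(\Phi(K)_T)=0\qquad\text{and}\qquad\tau_{\ge-n}(\Phi(K)_T)\xrightarrow{\ \sim\ }E_T.
\end{equation}

After replacing $\ms Z$ by a cover, we have $\Phi(K)\simeq g^*P$, where $g:\ms Z\to Y$ is a morphism to a scheme locally of finite presentation over $S$ and $P$ is a family over $Y$. By \ref{L:gap}, the set of $y$ with $\ms H^{-n-1}(P_y)=0$ is open. Applying $(*)$ to spectra of fields shows that $g$ factors through it, so we may assume that it is all of $Y$. Then $F=\tau_{\ge-n}P$ is a family over $Y$ whose formation commutes with base change, again by \ref{L:gap}.

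The fiber $L$ of $g^*P\to g^*F$ thus has $L_T\in\D^{<-n}$ for all $T$, so the space $\map(L,E)=\varprojlim\map(L_T,E_T)$ is contractible. Therefore $g^*P\simeq\Phi(K)\to E$ factors through a morphism $g^*F\to E$. By $(*)$, this is an isomorphism.
\end{proof}

\section{Algebraicity}\label{S:algebraicity}

\subsection{From a parameter scheme to an atlas}

We continue to assume that $S$ is affine.

\begin{prop}\label{P:atlas}
Let $\ms X$ be a stack in groupoids over $S$ whose diagonal is representable by schemes and locally of finite presentation. Suppose that some cover $\ms Z\to\ms X$ factors through a scheme $Y$ locally of finite presentation over $S$. Then there is a smooth surjection $U\to\ms X$ with $U$ a scheme locally of finite presentation over $S$.
\end{prop}

\begin{proof}
Call a morphism of sheaves \emph{good} if it is representable by schemes and locally of finite presentation. Any morphism to $\ms X$ from a scheme locally of finite presentation over $S$ is good, being the composite of its graph and a projection. Any section of a good morphism is good, being a base change of the diagonal of that morphism.

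In particular, $Y\to\ms X$ is good, and so is its base change $\ms Z\times_{\ms X}Y\to\ms Z$. The given factorization defines a section $s$ of the latter, which is again good. On the other hand, $\ms Z\to\ms X$ is a cover, so $\ms Z\times_{\ms X}Y$ has a chart $W$ over $Y$. Form the Cartesian square
\[
\xymatrix{U\ar[r]\ar[d]&W\ar[d]\\ \ms Z\ar[r]^-{s}&\ms Z\times_{\ms X}Y.}
\]
Since $s$ is good, $U$ is a scheme locally of finite presentation over $W$, hence over $S$. Since the right-hand arrow is a submersion, so are $U\to\ms Z$ and the composite $U\to\ms X$. This composite is also good. Its base change to any scheme is therefore a morphism of schemes which is locally of finite presentation, formally smooth, and surjective.
\end{proof}

\subsection{Proof of algebraicity}

\begin{thm}\label{T:main}
For every proper flat morphism of finite presentation $f:X\to S$ of algebraic spaces, $\ms D$ is an algebraic stack locally of finite presentation over $S$. Its diagonal over $S$ is quasi-affine and of finite presentation.
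\end{thm}

\begin{proof}
The diagonal was treated in \ref{P:isom}. It remains to find a smooth surjection onto $\ms D$ from a scheme locally of finite presentation over $S$. This can be done \'etale-locally on $S$, so assume that $S$ is affine.

Let $\ms D_n\subset\ms D$ consist of the families all of whose fibers lie in $\D^{[-n,n]}$. The fibers of a family over an affine scheme lie in a fixed finite range of degrees. So \ref{L:gap} shows that the $\ms D_n$ are open substacks with union $\ms D$, and it suffices to treat each of them. The same lemma shows that the tautological family $E$ over $\ms D_n$ has $E_T\in\D^{[-n,n]}$ for every $T\to\ms D_n$.

By \ref{T:finitely defined}, there are a cover $\pi:\ms Z\to\ms D_n$, a morphism $g:\ms Z\to Y$ to a scheme locally of finite presentation over $S$, and a family $F$ over $Y$ with $\pi^*E\simeq g^*F$. The locus in $Y$ where $F$ is universally gluable with fibers in $\D^{[-n,n]}$ is open, by \ref{L:gap} and \ref{L:hom}. Since $g$ factors through it, we may assume that it is all of $Y$. Then $F$ defines a morphism $r:Y\to\ms D_n$, and the isomorphism $\pi^*E\simeq g^*F$ says that $\pi\simeq r\circ g$. Now apply \ref{P:atlas}.
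\end{proof}

\subsection{An easy application}

The case $n=0$ gives a construction of the stack of coherent sheaves which needs neither projectivity nor Artin's criterion.

\begin{cor}
The stack whose $T$-points are the finitely presented $T$-flat $\ms O_{X_T}$-modules is algebraic and locally of finite presentation over $S$.
\end{cor}

\begin{proof}
Every such module lies in $\ms D_0(T)$. Conversely, let $E\in\ms D_0(T)$. By \ref{L:gap} and its proof, $E$ is a module in degree $0$ which locally has a finite right resolution by $T$-flat modules. So $E$ is $T$-flat, and it is finitely presented because it is pseudo-coherent. The stack in question is therefore $\ms D_0$.
\end{proof}

\end{document}
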